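# A short proof of Xu's $m\log m$ theorem on reconstruction from Radon projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan Xu proved that his operator $\mathcal A_{2m}$, which reconstructs a function on the disk from finitely many line integrals, has uniform norm of order $m\log(m+1)$. We give a short, self-contained proof of both bounds, with explicit constants and no case analysis. The same method yields the sharper result $\|\mathcal A_{2m}\|=\frac8\pi m\log m+O(m)$.

## 1. Introduction

Let $B$ be the closed unit disk and let $e(\phi)=(\cos\phi,\sin\phi)$. For $f\in C(B)$, let $\mathcal R_\phi f(t)$ be the integral of $f$, with respect to length, over the chord $\{x\in B:x\cdot e(\phi)=t\}$. The Chebyshev polynomials satisfy
$$
T_k(\cos\theta)=\cos k\theta,\qquad U_{k-1}(\cos\theta)=\frac{\sin k\theta}{\sin\theta},\qquad T_k'=kU_{k-1}.
$$
Throughout, $m\ge1$ and
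$$
N=2m+1,\qquad \phi_\nu=\frac{2\pi\nu}{N},\qquad \xi_\nu=e(\phi_\nu),\qquad \psi_j=\frac{j\pi}{N},\qquad t_j=\cos\psi_j .
$$
The indices run over $0\le\nu\le N-1$ and $1\le j\le N-1$. Xu's operator [7, Algorithm 4.2], now known as OPED, is
$$
\mathcal A_{2m}f(x)=\frac1{N^2}\sum_{\nu,j}\mathcal R_{\phi_\nu}f(t_j)\sum_{k=1}^{N-1}k\sin(k\psi_j)\,U_{k-1}(x\cdot\xi_\nu). \tag{1}
$$
(In [7] the last sum includes the term $k=N$, which is zero.) We write $\|\mathcal A_{2m}\|$ for its norm on $C(B)$.

### Previous results

The main theorem of [7], Theorem 5.2, states that
$$
\|\mathcal A_{2m}\|\asymp m\log(m+1).
$$
It implies uniform convergence of the algorithm for $f\in C^2(B)$.

Xu first derives a closed form for the kernel by a long trigonometric computation. His lower bound estimates a double sum at a boundary point. For the upper bound he reduces to a wedge, splits the double sum in both indices, and treats several cases and subcases according to the position of the point. He later described the proof as "rather involved" [8, §4].

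Wade [5] proved an analogue on a cylinder, where the order is $m\log^2(m+1)$. He notes that his generating-function approach also gives an alternative proof on the disk. I know of no other proof, and of no determination of the leading constant.

### What is new

The main contribution is the proof in Section 2 of Xu's theorem in the following explicit form.

**Theorem 1.** For every $m\ge1$,
$$
\tfrac1{24}\,N\log N\le\|\mathcal A_{2m}\|\le30\,N\log N .
$$

There are three simplifications.

* The kernel is the derivative of a telescoping sum, so its closed form takes a few lines.
* The identity $1-t_j^2=(t^2-t_j^2)+(1-t^2)$ separates the growth of the kernel near $t=\pm1$ from its peak at $t=t_j$. One part is then summed over directions and the other over parallel chords, by the same harmonic-sum estimate. This replaces the whole case analysis of [7, §5.3].
* The lower bound is taken at the centre of the disk, where all directions contribute equally and only a single sum remains.

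The proof uses elementary trigonometry and the fact that the norm of a measure, as a functional on $C(B)$, is its total variation. No result of [5] or [7] is assumed.

Sections 3 and 4 are not needed for Theorem 1. Section 3 finds the leading constant.

**Theorem 2.** As $m\to\infty$,
$$
\|\mathcal A_{2m}\|=\frac4\pi N\log N+O(N)=\frac8\pi m\log m+O(m).
$$

Section 4 gives a direct proof that $\mathcal A_{2m}$ reproduces polynomials, and deduces Xu's convergence theorem.

## 2. Proof of Theorem 1

Put
$$
w_j(t)=\frac{2\sin\psi_j}{N^2}\sum_{k=1}^{N-1}\sin(k\psi_j)\,T_k'(t),\qquad \lambda(t)=\sum_j|w_j(t)| .
$$
The chord $x\cdot\xi_\nu=t_j$ has length $2\sin\psi_j$. If $\mu_{\nu j}$ is the uniform probability measure on it, then (1) reads
$$
\mathcal A_{2m}f(x)=\sum_{\nu,j}w_j(x\cdot\xi_\nu)\int f\,d\mu_{\nu j}.
$$
Since $N$ is odd, no two of the $\xi_\nu$ are parallel. Any two of the chords therefore share at most one point, so the measures $\mu_{\nu j}$ are mutually singular. Taking total variations gives
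$$
\|\mathcal A_{2m}\|=\max_{x\in B}\sum_\nu\lambda(x\cdot\xi_\nu). \tag{2}
$$

### Step 1. The kernel

Fix $j$ and write $s_k=\sin k\psi_j$. The recurrences $2tT_k=T_{k+1}+T_{k-1}$ and $2t_js_k=s_{k+1}+s_{k-1}$ give
$$
2(t-t_j)s_kT_k=(s_kT_{k+1}-s_{k+1}T_k)-(s_{k-1}T_k-s_kT_{k-1}).
$$
Sum over $k$, using $s_0=s_N=0$ and $s_{N-1}=-(-1)^js_1$:
$$
2\sum_{k=1}^{N-1}s_kT_k(t)=\sin\psi_j\,\frac{1-(-1)^jT_N(t)}{t-t_j}.
$$
Differentiating, we obtain for $t\ne t_j$
$$
w_j(t)=(-1)^{j+1}\frac{(1-t_j^2)\,U_{N-1}(t)}{N(t-t_j)}-c_j,
\qquad
c_j=\frac{(1-t_j^2)\bigl(1-(-1)^jT_N(t)\bigr)}{N^2(t-t_j)^2}. \tag{3}
$$

### Step 2. A pointwise bound

Substitute $1-t_j^2=(t^2-t_j^2)+(1-t^2)$ in the first term of (3). This gives
$$
w_j(t)=(-1)^{j+1}(a_j+b_j)-c_j,\qquad
a_j=\frac{(t+t_j)U_{N-1}(t)}{N},\qquad
b_j=\frac{(1-t^2)U_{N-1}(t)}{N(t-t_j)}. \tag{4}
$$
We bound all three terms by means of the continuous function
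$$
h(\alpha)=\frac1{\max\{1,\,N|\sin\alpha|\}},\qquad\text{which satisfies}\qquad \frac{|\sin N\alpha|}{N|\sin\alpha|}\le h(\alpha).
$$
Let $t=\cos\theta$ with $0<\theta<\pi$ and $\theta\neq\psi_j$, and put $\delta_j=(\theta-\psi_j)/2$. Then
$$
|t-t_j|=2\sin\tfrac{\theta+\psi_j}2\,|\sin\delta_j|\ \ge\ (\sin\theta+\sin\psi_j)\,|\sin\delta_j|. \tag{5}
$$
Since $2N\delta_j=N\theta-j\pi$, we also have
$$
|\sin N\theta|\le2|\sin N\delta_j|,\qquad 1-(-1)^j\cos N\theta=2\sin^2N\delta_j .
$$
Therefore
$$
|a_j|\le2h(\theta),\qquad
|b_j|\le\frac{2|\sin N\delta_j|}{N|\sin\delta_j|}\le2h(\delta_j),\qquad
0\le c_j\le\frac{2\sin^2N\delta_j}{N^2\sin^2\delta_j}\le2h(\delta_j)^2. \tag{6}
$$
As $h\le1$, it follows that
$$
|w_j(\cos\theta)|\le2h(\theta)+4h\Bigl(\frac{\theta-\psi_j}2\Bigr). \tag{7}
$$
By continuity, (7) holds for all $\theta\in[0,\pi]$.

### Step 3. The upper bound

Call a family of angles *separated* if their mutual distances modulo $\pi$ are at least $\pi/N$. Such a family has at most $N$ members. Represent them in $(-\pi/2,\pi/2]$ and order them so that $|\alpha_0|\le|\alpha_1|\le\cdots$. The interval $[-|\alpha_k|,|\alpha_k|]$ contains $k+1$ of them, so $|\alpha_k|\ge k\pi/(2N)$. Hence
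$$
\sum_kh(\alpha_k)\le1+\sum_{k=1}^{N-1}\frac1{N\sin\frac{k\pi}{2N}}\le1+\sum_{k=1}^{N-1}\frac1k\le3\log N. \tag{8}
$$

Let $x=re(\phi)\in B$, and write $x\cdot\xi_\nu=\cos\theta_\nu$ with $\theta_\nu\in[0,\pi]$. Since $|\cos\theta_\nu|\le|\cos(\phi-\phi_\nu)|$, we have $h(\theta_\nu)\le h(\phi-\phi_\nu)$. So (7) gives
$$
\sum_\nu\lambda(x\cdot\xi_\nu)\le2N\sum_\nu h(\phi-\phi_\nu)+4\sum_\nu\sum_jh\Bigl(\frac{\theta_\nu-\psi_j}2\Bigr).
$$
The angles $\phi-\phi_\nu$ are separated because $N$ is odd. For each $\nu$, the angles $(\theta_\nu-\psi_j)/2$ form two separated families, one for each parity of $j$. By (2) and (8),
$$
\|\mathcal A_{2m}\|\le2N\cdot3\log N+4N\cdot6\log N=30N\log N .
$$

### Step 4. The lower bound

Taking $x=0$ in (2) gives $\|\mathcal A_{2m}\|\ge N\lambda(0)$. Since $|t_j|=\sin\frac{|N-2j|\pi}{2N}$,
$$
\tfrac32\le N\sin\tfrac\pi{2N}\le N|t_j|\le\tfrac\pi2|N-2j| .
$$
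Also $T_N(0)=0$ and $|U_{N-1}(0)|=1$. Hence (3) gives
$$
|w_j(0)|\ge\frac{1-t_j^2}{N|t_j|}\Bigl(1-\frac1{N|t_j|}\Bigr)\ge\frac{1-t_j^2}{3N|t_j|}\ge\frac13\Bigl(\frac2{\pi|N-2j|}-\frac1N\Bigr).
$$
The numbers $|N-2j|$ run twice through $1,3,\dots,2m-1$. The sum $\sigma=\sum_{i=1}^m\frac1{2i-1}$ satisfies $\sigma\ge1$ and $\sigma\ge\int_1^{m+1}\frac{du}{2u-1}=\frac12\log N$. Thus
$$
\lambda(0)\ge\frac13\Bigl(\frac{4\sigma}\pi-1\Bigr)\ge\frac\sigma{12}\ge\frac{\log N}{24}.
$$
This proves Theorem 1. ∎

**Attribution.** Formula (2) is [7, Proposition 5.1], with the factor $2$ from the chord length restored, as in [5]. Formula (3) is [7, Proposition 5.4]; our derivation uses the classical Christoffel–Darboux telescoping.

## 3. The leading constant

Up to sign, the $b_j$ in (4) are the interior Lagrange fundamental polynomials for the Chebyshev extreme points. The Lebesgue constant of those points is known to be $\frac2\pi\log N+O(1)$ [2]. This accounts for the logarithmic term in the next statement, which we prove directly.

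**Proposition 3.** Uniformly in $m\geq1$ and $\theta\in[0,\pi]$,
$$
\lambda(\cos\theta)=|U_{N-1}(\cos\theta)|+\frac2\pi\,|\sin N\theta|\,\log(1+N\sin\theta)+O(1).
$$

*Proof.* The definition of $w_j$ gives $w_{N-j}(-t)=w_j(t)$, so $\lambda$ is even. By symmetry and continuity we may assume that $0<\theta\le\pi/2$ and that $\theta$ is none of the $\psi_j$. Put $t=\cos\theta$.

In Step 3 we saw that $h(\alpha_k)\le1/k$ for $k\ge1$ in any separated family. So (6) gives $\sum_jc_j\le4(1+\sum_{k\ge1}k^{-2})=O(1)$. Moreover,
$$
|a_j+b_j|=\frac{|U_{N-1}(t)|}N\cdot\frac{1-t_j^2}{|t-t_j|}
=\frac{|U_{N-1}(t)|}N\,(t+t_j)\operatorname{sgn}(t-t_j)+|b_j| .
$$
We have $\sum_jt_j=0$, and $t-t_j$ is negative for at most $N\theta/\pi$ indices. Hence
$$
\frac1N\sum_j(t+t_j)\operatorname{sgn}(t-t_j)=\frac{N-1}N\,t+O(\theta)=1+O\Bigl(\theta+\frac1N\Bigr).
$$
Since $|U_{N-1}(t)|\le\min\{N,\pi/(2\theta)\}$, we conclude that
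$$
\lambda(t)=|U_{N-1}(t)|+\sum_j|b_j|+O(1). \tag{9}
$$

To evaluate the remaining sum, write
$$
|b_j|=\frac{|\sin N\theta|}N\,g(\psi_j),\qquad g(\psi)=\frac{\sin\theta}{|\cos\theta-\cos\psi|}.
$$
Let $\varepsilon=\pi/N$, $J_-=[0,\theta-\varepsilon]$ and $J_+=[\theta+\varepsilon,\pi]$. At most two of the $\psi_j$ lie outside $J_-\cup J_+$, and for each of them $|b_j|\le2$ by (6).

On each of $J_\pm$, the function $g$ is monotone. As in (5), it satisfies $0\le g\le1/\sin(\varepsilon/2)\le N$ there. Comparing sums with integrals therefore gives
$$
\sum_j|b_j|=\frac{|\sin N\theta|}\pi\Bigl(\int_{J_-}g+\int_{J_+}g\Bigr)+O(1).
$$
A primitive of $\sin\theta/(\cos\theta-\cos\psi)$ is $\log\bigl|\sin\frac{\psi-\theta}2\big/\sin\frac{\psi+\theta}2\bigr|$, which vanishes at $\psi=0$ and $\psi=\pi$. Thus
$$
\int_{J_\pm}g=\log\frac{\sin(\theta\pm\varepsilon/2)}{\sin(\varepsilon/2)}=\log(1+N\sin\theta)+O(1).
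$$
For $J_-$ this computation assumes $\theta\ge\varepsilon$. If $\theta<\varepsilon$, then $J_-$ is empty and $\log(1+N\sin\theta)=O(1)$, so the resulting estimate still holds. Substitution in (9) completes the proof. ∎

*Proof of Theorem 2.* Use the notation of Step 3. Since $|U_{N-1}(\cos\theta_\nu)|\le Nh(\phi-\phi_\nu)$, Proposition 3 gives
$$
\sum_\nu\lambda(x\cdot\xi_\nu)\le N\sum_\nu h(\phi-\phi_\nu)+\frac2\pi N\log N+O(N).
$$
We have $1/\sin u=1/u+O(1)$ on $(0,\pi/2]$. The first inequality in (8) therefore shows that $\sum_\nu h(\phi-\phi_\nu)\le\frac2\pi\log N+O(1)$. This proves the upper estimate.

For the lower estimate take $x=e(\phi)$ with $\phi=\pi/(2N)$, the point used in [7, Proposition 5.5]. Modulo $\pi$, the angles $\phi-\phi_\nu$ run through all odd multiples of $\pi/(2N)$. So $|\sin N\theta_\nu|=1$ for every $\nu$, and for each $1\le i\le m$ there are two indices $\nu$ with
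$$
\sin\theta_\nu=\sin\frac{(2i-1)\pi}{2N}\in\Bigl[\frac{2i-1}N,\ \frac{(2i-1)\pi}{2N}\Bigr].
$$
By (2) and Proposition 3,
$$
\|\mathcal A_{2m}\|\ge2\sum_{i=1}^m\Bigl(\frac{2N}{\pi(2i-1)}+\frac2\pi\log(2i)\Bigr)-O(N)=\frac4\pi N\log N-O(N).\qquad∎
$$

## 4. Polynomial reproduction and convergence

The next statement is the part of [7, Theorem 4.3] that concerns the operator (1). The two identities in its proof are known. Identity (10) is a case of Marr's formula [4]. For (11), see [7, §2] and the earlier work of Logan and Shepp [3]. We verify both directly, so no theory of orthogonal polynomials on the disk is needed.

**Proposition 4.** $\mathcal A_{2m}P=P$ for every polynomial $P$ of degree at most $2m-1$.

*Proof.* The powers $(x\cdot e(\alpha))^n$, $\alpha\in\mathbb R$, span the homogeneous polynomials of degree $n$. It therefore suffices to treat $P(x)=U_{k-1}(x\cdot e(\alpha))$ with $1\le k\le N-1$.

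Let $0<\psi<\pi$ and $\gamma=\phi-\alpha$. The chord $x\cdot e(\phi)=\cos\psi$ has endpoints $e(\phi\pm\psi)$. Along it, $x\cdot e(\alpha)$ varies affinely from $\cos(\gamma+\psi)$ to $\cos(\gamma-\psi)$. Since $U_{k-1}=T_k'/k$,
$$
\mathcal R_\phi P(\cos\psi)=\frac{2\sin\psi}k\cdot\frac{\cos k(\gamma-\psi)-\cos k(\gamma+\psi)}{\cos(\gamma-\psi)-\cos(\gamma+\psi)}
=\frac2k\sin(k\psi)\,U_{k-1}(\cos\gamma). \tag{10}
$$
The final formula extends to $\sin\gamma=0$ by continuity.

Insert (10) in (1), and use $\sum_j\sin k\psi_j\sin l\psi_j=\frac N2\delta_{kl}$ for $1\le k,l\le N-1$. This shows that $\mathcal A_{2m}P(x)$ is the left side of
$$
\frac1N\sum_\nu U_{k-1}(\cos(\alpha-\phi_\nu))\,F(\phi_\nu)=F(\alpha),
\qquad F(\phi)=U_{k-1}(x\cdot e(\phi)). \tag{11}
$$
The right side is $P(x)$, so it remains to prove (11).

Let $E=\{1-k,3-k,\dots,k-1\}$. By degree and parity, $F$ is a linear combination of the exponentials $\exp(il\phi)$ with $l\in E$. Also
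$$
U_{k-1}(\cos(\alpha-\phi))=\sum_{l\in E}\exp\bigl(il(\alpha-\phi)\bigr).
$$
Two distinct elements of $E$ differ by $2q$ with $0<|q|<N$, and the odd number $N$ does not divide $2q$. So these exponentials are orthonormal for the average over the $\phi_\nu$. This gives (11). ∎

Let $E_n(f)$ be the uniform distance on $B$ from $f$ to the polynomials of degree at most $n$. By Proposition 4, $f-\mathcal A_{2m}f=(I-\mathcal A_{2m})(f-P)$ whenever $\deg P\le2m-1$. Theorem 1 now gives the following.

**Corollary 5.** For every $f\in C(B)$,
$$
\|f-\mathcal A_{2m}f\|_\infty\le(1+30N\log N)\,E_{2m-1}(f).
$$

Jackson's theorem gives $E_n(f)=O(n^{-2})$ for $f\in C^2(B)$; see [1]. Hence $\mathcal A_{2m}f\to f$ uniformly for all such $f$.

To obtain the rate in the form stated in [7], we use the same estimate of best approximation that is quoted there from [6]. For integers $r,n\ge1$ and $f\in C^{2r}(B)$,
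$$
E_n(f)\le c_rn^{-2r}\|\mathcal D^rf\|_\infty,\qquad \mathcal D=\Delta-(x\cdot\nabla)^2-2\,x\cdot\nabla .
$$
With Corollary 5 this yields Xu's convergence theorem [7, Theorem 5.3]:
$$
\|f-\mathcal A_{2m}f\|_\infty\le C_r\,\frac{\log(m+1)}{m^{2r-1}}\,\|\mathcal D^rf\|_\infty .
$$
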